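# The reality problem for algebro-geometric solutions of the scalar and matrix Fokas–Lenells hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Fan gave reality conditions for algebro-geometric solutions of the scalar Fokas–Lenells (FL) hierarchy on nonsingular hyperelliptic curves whose branch points are all real or all nonreal. We give conditions for $r=\pm q^\dagger$ on an arbitrary compact Riemann surface and for matrices of any size. They are also necessary under an assumption that always holds in the scalar and vector cases. The resulting solutions are all smooth and quasi-periodic, and we count their tori. In the scalar case we also classify the real solutions on every singular hyperelliptic curve, and we find the exact amplitude range of $q$ and $q_x$ on each component.

## Introduction

The Fokas–Lenells system [1, 2], in its matrix form (see [3, 4]), is
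$$
\begin{aligned}
&q_{xt}-q_{xx}+\tfrac i2(q_xrq+qrq_x)-2iq_x+q=0,\\
&r_{xt}-r_{xx}-\tfrac i2(r_xqr+rqr_x)+2ir_x+r=0.
\end{aligned}\tag{0.1}
$$
Here $q$ has size $m_1\times m_2$ and $r$ has size $m_2\times m_1$. The physically relevant reductions are $\mathrm{FL}_\pm$, defined by $r=\pm q^\dagger$. Solutions that satisfy one of them are called real. Algebro-geometric integration produces solutions of the unreduced system, usually with poles. The reality problem asks which spectral data give real solutions, and which of those are smooth.

For $m_1=m_2=1$ the complex solutions were constructed by Zhao, Fan and Hou [5]. Zhao and Fan [6] then used explicit homology bases to treat $\mathrm{FL}_+$ with real branch points and $\mathrm{FL}_-$ with conjugate pairs of branch points. They stated a separate smoothness criterion in the first case and none in the second.

There is related work on other equations with the same $2\times2$ spectral problem. Its and Matveev [7] and Bikbaev [8] constructed real finite-gap solutions of the modified NLS equation and of the massive Thirring model. Genus one is studied in [9] for the derivative NLS equation and in [10] for FL. Wright [11] obtained a sharp upper bound for hyperelliptic solutions of the derivative NLS equation, which here is a bound for $|q_x|$; see also [12]. For NLS, Bertola and Tovbis [13] found the maximal amplitude, and the minimal one when one band dominates.

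We prove the following results.

1. For any $m_1,m_2$ and any compact Riemann surface we give basis-free reality conditions. They imply global smoothness, and the real data form $2^\ell$ tori, where $\ell$ is read off from the real ovals (Theorems 3.1 and 3.2).
2. In the scalar case we allow branch points in any position and of any multiplicity. We determine when real solutions exist, and the number and topology of their components (Theorem 3.5).
3. On each scalar component the values of $q$, and those of $q_x$, fill an annulus with explicit radii (Theorem 3.6).

Necessity in the first result uses an indecomposability assumption, which is automatic if $\gcd(m_1,m_2)=1$. Reductions with an indefinite Hermitian form are not considered. For nonsingular hyperelliptic curves the existence of smooth real solutions overlaps with [6, 7, 8].

Several tools are borrowed. The Baker–Akhiezer construction is Krichever's [14]. Expressing reality through a differential goes back to Cherednik [15]; see also Dubrovin [16]. Grinevich and Novikov [17] described real sine-Gordon components by polynomial inequalities, and factoring the spectral polynomial at critical points is Wright's method [11, 12]. The non-vanishing theorems for theta functions in [18, 19] concern dividing curves, whereas our curves need not be dividing.

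Section 1 collects standard facts and defines the solutions. Section 2 shows that a solution determines its spectral data and that real data never degenerate. Section 3 contains the main theorems.

## 1. Preliminaries

### 1.1 Basic facts on real Riemann surfaces

Let $\mathcal K$ be a compact connected Riemann surface of genus $n$. For an antiholomorphic involution $\tau$ we put $f^*=\overline{f\circ\tau}$ and call $f$ real if $f^*=f$. For polynomials and matrix functions we write $F^*(\lambda)=\overline{F(\bar\lambda)}$ and $M^\sharp(z)=M(\bar z)^\dagger$.

Real meromorphic functions without real poles separate the real points, by Riemann–Roch. By Stone–Weierstrass they are uniformly dense in the continuous real functions on the real locus. The same holds for real sections of a real line bundle, because sections without real poles generate its fibres.

**Proposition 1.1.** *Suppose $\tau$ has $\kappa\ge1$ ovals. The group $\mathcal G=\{[\Delta]\in\operatorname{Jac}\mathcal K:\Delta+\tau\Delta\sim0\}$ consists of $2^{\kappa-1}$ tori of dimension $n$. Write $\Delta+\tau\Delta=(h)$ with $h$ real. The components correspond bijectively to the vectors of signs of $h$ on the ovals, taken up to a common sign.*

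*Proof.* In Vinnikov's basis [19], $\tau$ acts on $\mathbb C^n$ by conjugation. The period matrix satisfies $2\operatorname{Re}\Gamma=\mathsf H$, where $\mathsf H$ is integral and has rank $n+1-\kappa$ modulo 2. Hence $\mathcal G=\{v:2\operatorname{Re}v\in\mathbb Z^n\}/(\mathbb Z^n+\Gamma\mathbb Z^n)$ has $2^{\kappa-1}$ components.

The function $h$ has even order at real points, so its signs define a homomorphism $\mathcal G\to\{\pm1\}^\kappa/\pm1$. This is trivial on the identity component, which is divisible. It is onto by density, since a real function without real zeros or poles has a divisor of the form $\Delta+\tau\Delta$. Comparing orders finishes the proof. ∎

We also need two classical facts. The first is checked in the local form $\lambda-\lambda_0=\zeta^e$.

**Proposition 1.2** (trace duality). *Let $\lambda:\mathcal K\to\mathbb P^1$ have degree $d$, let $\operatorname{Tr}$ denote summation over its fibres, and let $\lambda_0\in\mathbb C$. The germs along $\lambda^{-1}(\lambda_0)$ of functions with $(f)\ge-D$ form a free module of rank $d$ over the holomorphic germs at $\lambda_0$. Under the pairing $\operatorname{Tr}(f\omega/d\lambda)$, its dual is the module of germs of differentials with $(\omega)\ge D$.*

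**Proposition 1.3** (Hermite; see [20]). *Let $K,G$ be coprime real polynomials with $\deg K\le\deg G=N$. The coefficient matrix of*
$$\frac{K(\lambda)G(\mu)-K(\mu)G(\lambda)}{\lambda-\mu}$$
*is a nondegenerate symmetric $N\times N$ matrix of signature $-\operatorname{Ind}_{-\infty}^{\infty}(K/G)$. The Cauchy index $\operatorname{Ind}$ is the number of jumps from $-\infty$ to $+\infty$ minus the number of opposite jumps.*

### 1.2 Algebro-geometric solutions of the matrix hierarchy

Put $d=m_1+m_2$, $\lambda=z^2$, and
$$J=\begin{pmatrix}I_{m_1}&0\\0&-I_{m_2}\end{pmatrix},\qquad \Lambda=\begin{pmatrix}I_{m_1}&0\\0&zI_{m_2}\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\r&0\end{pmatrix}.$$
System (0.1) is the equation $U_t-V_x+[U,V]=0$, with
$$U=-i\lambda J+zQ_x,\qquad V=U+i\Big(1-\frac1{4\lambda}\Big)J+\frac i2J\Big(\frac Qz-Q^2\Big).\tag{1.1}$$

A *marked curve* is a surface $\mathcal K$ with a function $\lambda$ of degree $d$ whose poles $A$ and zeros $B$ are simple, together with splittings
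$$A=A_1+A_2,\qquad B=B_1+B_2,\qquad \deg A_j=\deg B_j=m_j.$$
The points of $B$ are numbered $b_1,\dots,b_d$, with those of $B_1$ first. Set $\varepsilon=1$ on $A_1\cup B_1$ and $\varepsilon=-1$ on $A_2\cup B_2$.

Let $\mathbf t=(t_p)_{p\in\mathbb Z}$ have finitely many nonzero entries. For $f$ meromorphic off $A\cup B$, put
$$\hat f=f\exp\Big(i\varepsilon\sum_{p>0}t_p\lambda^p\Big)\ \text{ near }A,\qquad \hat f=f\exp\Big(i\varepsilon\sum_{p\le0}t_p\lambda^p\Big)\ \text{ near }B.$$
Let $\mathcal L_{\mathbf t}(\Delta)$ consist of those $f$ for which $\hat f$ is meromorphic and $(f)\ge-\Delta$, where orders on $A\cup B$ are those of $\hat f$. It is the space of sections of a line bundle of degree $\deg\Delta$.

Choose a divisor $D$ of degree $n+d-1$, disjoint from $A\cup B$ and not necessarily effective. We call it *nondegenerate at* $\mathbf t$ if
$$\mathcal L_{\mathbf t}(D-B)=0,\qquad \mathcal L_{\mathbf t}(D-A_1-B_2)=0.\tag{1.2}$$
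Both bundles have degree $n-1$, so (1.2) says that two values of the theta function are nonzero. Multiplication by $\lambda$ shows that $\mathcal L_{\mathbf t}(D-A)=0$ as well.

By Riemann–Roch there are unique functions
$$\phi_j\in\mathcal L_{\mathbf t}(D-B_2)\quad(j\le m_1),\qquad \phi_l\in\mathcal L_{\mathbf t}(D-A_1)\quad(l>m_1)$$
with $\hat\phi_j(b_{j'})=\delta_{jj'}$ for $j'\le m_1$ and $\hat\phi_l(b_{l'})=\delta_{ll'}$ for $l'>m_1$. Define
$$q_{jl}=(\hat\phi_j/\lambda)(b_l),\qquad r_{lj}=\hat\phi_l(b_j),\qquad j\le m_1<l.\tag{1.3}$$

Over each $\lambda_0\ne0,\infty$, the functions $\phi_1,\dots,\phi_d$ are a basis of the module in Proposition 1.2. Indeed, their values on $B$ show that they are linearly independent. If a constant combination were divisible by $\lambda-\lambda_0$, the quotient would lie in $\mathcal L_{\mathbf t}(D-A)=0$.

Let $\phi=(\phi_1,\dots,\phi_d)^T$ and $\psi=\Lambda\phi$. Let $\Phi$ be the matrix whose columns are the values of $\phi$ on a fibre. Near $z=0$ and $z=\infty$, with the sheets ordered according to the marking,
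$$\Lambda\Phi\Lambda^{-1}=g_0(z)e^{-iJ\sum_{p\le0}t_p\lambda^p},\qquad \Lambda\Phi\Lambda^{-1}=g_\infty(z)e^{-iJ\sum_{p>0}t_p\lambda^p}.$$
Here $g_0=I+zQ+O(z^2)$, and $g_\infty$ is holomorphic at $\infty$ with a block diagonal value there. That value is invertible. Otherwise some combination of the $\phi_j$ would be a nonzero element of $\mathcal L_{\mathbf t}(D-A_1-B_2)$ or of $\mathcal L_{\mathbf t}(D-A)$.

By the basis property, $\partial_{t_p}\psi=V_p\psi$ with $V_p$ holomorphic for $z\ne0,\infty$. The two expansions give
$$V_p=(-i\lambda^pg_\infty Jg_\infty^{-1})_{>0}\quad(p>0),\qquad V_p=(-i\lambda^pg_0Jg_0^{-1})_{\le0}\quad(p\le0),\tag{1.4}$$
where the subscripts select powers of $z$. The compatibility conditions of these equations form the FL hierarchy. Since $g_0Jg_0^{-1}=J-2zJQ+2z^2JQ^2+O(z^3)$, we have $U=V_1$ and $V=V_1-V_0+\frac14V_{-1}$. Thus (1.3) solves (0.1) for $t_1=x+t$, $t_0=-t$, $t_{-1}=t/4$.

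The solution does not change when $D$ is replaced by $D+(h)$ with $h|_B=1$. The resulting *classes* of $D$ form a coset of the generalized Jacobian $\mathcal J$ with modulus $B$, which is an extension of $\operatorname{Jac}\mathcal K$ by $(\mathbb C^*)^d/\mathbb C^*$.

Take a function $e_{\mathbf t}$ with the above exponential singularities, such that $\hat e_{\mathbf t}=1$ on $A\cup B$. Division by it gives
$$Q(\mathbf t;D)=Q(0;D+(e_{\mathbf t})).\tag{1.5}$$
The map $\mathbf t\mapsto[(e_{\mathbf t})]$ is a holomorphic homomorphism into $\mathcal J$, and $Q(0;\cdot)$ is holomorphic on the nondegenerate classes.

### 1.3 Polynomial form of the scalar solutions

For $m_1=m_2=1$ we include singular curves by using the polynomial formalism of [5], written in the variable $\lambda$. Let $N=n+1$ and
$$M=\begin{pmatrix}G(\lambda)&zF(\lambda)\\zH(\lambda)&-G(\lambda)\end{pmatrix},\qquad R=G^2+\lambda FH.\tag{1.6}$$
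Here $G$ is monic of degree $N$, $\deg F,\deg H\le n$, and $R(0)\neq0$. The vector fields
$$X_jM=[-i(\lambda^{-j}M)_{>0},M],\qquad j=0,\dots,n,$$
preserve $R$ and commute, by the Adler–Kostant–Symes theorem [21]. For $X(\mu)=\sum\mu^jX_j$, summing geometric series gives
$$
\begin{aligned}
X(\mu)F(\lambda)&=2i\,\frac{\lambda F(\lambda)G(\mu)-\mu F(\mu)G(\lambda)}{\lambda-\mu},\\
X(\mu)G(\lambda)&=i\lambda\mu\,\frac{F(\mu)H(\lambda)-H(\mu)F(\lambda)}{\lambda-\mu}.
\end{aligned}\tag{1.7}
$$
The potentials are
$$q=-\frac{F(0)}{2G(0)},\qquad r=\frac{H(0)}{2G(0)},\qquad\text{so that}\quad X(\mu)q=-iF(\mu).\tag{1.8}$$

In (1.4) one now uses the expansions of $M/\sqrt R$ with leading term $J$. Then $\partial_x=X_n$, and every flow of the hierarchy is a constant combination of the $X_j$. The coefficients are real when $R$ and $G(0)$ are real. If $R$ has simple zeros, this is the construction of Section 1.2 on $y^2=R(\lambda)$, with $M\psi=y\psi$, $y\sim\lambda^N$ at $A_1$, and $b_1=(0,G(0))$.

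We call $M$ *reduced* if $G,F,H$ have no common zero. A common factor is preserved by the flows and can be cancelled without changing $q$ and $r$. It therefore suffices to study reduced $M$.

**Convention.** In both constructions, the substitution $\lambda\to-\lambda$, $t_p\to(-1)^pt_p$ changes $(q,r)$ into $(-q,r)$. We state all results for $\mathrm{FL}_-$. Those for $\mathrm{FL}_+$ follow by this substitution.

## 2. Two results on the spectral data

The first result recovers the spectral data from the solution. Call a marked curve *indecomposable* if there is no factorization $\lambda=\lambda'\circ\pi$ with $\deg\pi>1$ such that $A_1$ is a union of fibres of $\pi$. The degree of such a $\pi$ would divide both $m_1$ and $m_2$. Hence every marked curve with $\gcd(m_1,m_2)=1$ is indecomposable.

Let $\mathfrak M$ be the $\mathbb C(\lambda)$-algebra of rational $d\times d$ matrices with $M(-z)=JM(z)J$. For a unital subalgebra $\mathfrak A$, put $\widehat{\mathfrak A}=\mathfrak A\otimes_{\mathbb C(\lambda)}\mathbb C((\lambda^{-1}))$.

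Suppose $D$ is nondegenerate at $\mathbf t=0$. Each $f\in\mathbb C(\mathcal K)$ defines $M_f\in\mathfrak M$ by $M_f\psi=f\psi$ at $\mathbf t=0$. These matrices form a field $\mathfrak F\cong\mathbb C(\mathcal K)$. We also put $S=g_\infty Jg_\infty^{-1}$.

**Theorem 2.1.**

*(i) For a smooth $Q(x)$ there is at most one formal series $S=J+\sum_{p\ge1}S_pz^{-p}$ with $S_x=[U,S]$ and $S^2=I$. If $r=-q^\dagger$, then $S^\sharp=S$.*

*(ii) For an indecomposable marked curve, $\mathfrak F$ is the smallest subalgebra $\mathfrak A$ with $S|_{\mathbf t=0}\in\widehat{\mathfrak A}$. The germ of $Q(x)$ determines the class of $D$.*

*Proof.* (i) With $S_0=J$ and $S_{-1}=0$, the two equations read
$$i[J,S_p]=[Q_x,S_{p-1}]-\partial_xS_{p-2},\qquad JS_p+S_pJ=-\sum_{0<j<p}S_jS_{p-j}.$$
They determine $S_p$ recursively. If $r=-q^\dagger$, then $U^\sharp=-U$, so $S^\sharp$ is also a solution.

(ii) Near infinity, $M_f=g_\infty\operatorname{diag}(f)g_\infty^{-1}$, where the diagonal lists the expansions of $f$ at the points of $A$. By dimension, $\widehat{\mathfrak F}$ consists of all diagonal matrices over $\mathbb C((\lambda^{-1}))$ conjugated by $g_\infty$. In particular it contains $S$.

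Suppose $S\in\widehat{\mathfrak A}$. Intersection commutes with extension of scalars, so $S\in\widehat{\mathfrak A\cap\mathfrak F}$. The algebra $\mathfrak A\cap\mathfrak F$ is an intermediate field, and it defines a factorization $\lambda=\lambda'\circ\pi$. Its elements have equal expansions at points of $A$ in the same fibre of $\pi$. Therefore $\varepsilon$ is constant on these fibres. Indecomposability gives $\deg\pi=1$, that is, $\mathfrak F\subset\mathfrak A$.

Now let $D'$ give the same germ $Q(x)$. By (i) it gives the same $S$, and hence the same $\mathfrak F$. So $M'_f=M_{f\circ\varrho}$ for an automorphism $\varrho$ of $\mathcal K$ that preserves $\lambda$. For $f$ regular on $B$, both $M_f(0)$ and $M_f'(0)$ equal $\operatorname{diag}(f(b_j))$. Thus $\varrho$ fixes each $b_j$, and it is the identity because $\lambda$ is a local coordinate there.

It follows that $\phi'=h\phi$ for a meromorphic function $h$. The normalizations give $h|_B=1$. The components of $\phi$ generate $\mathcal O(D)$ at every point, and likewise for $\phi'$, so $D'=D-(h)$. ∎

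The second result concerns the following conditions.

**(R1)** There is an antiholomorphic involution $\tau$ with $\lambda^*=\lambda$ that fixes every point over $0<\lambda<\infty$.

**(R2)** There is a differential $\Omega=w\,d\lambda$ such that
$$(\Omega)=D+\tau D-2A_1-A_2-B_2,\qquad w|_{B_1}=1,\qquad(\lambda w)|_{B_2}=1.$$

The real locus is a smooth curve, so (R1) excludes ramification over $(0,\infty)$. The preimage of this half-line consists of $d$ *positive arcs*, each running from $B$ to $A$. In particular $\tau$ is unique and fixes $A\cup B$ pointwise.

Under (R2), $w^*$ has the same divisor and normalization as $w$, so $w$ is real. It has even order at each point of a positive arc and is positive near the initial point. Hence $w>0$ on the positive arcs, apart from finitely many points.

**Theorem 2.2.** *Assume (R1) and (R2). Then $D$ is nondegenerate at every real $\mathbf t$, and $r=-q^\dagger$ for all real $\mathbf t$.*

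*Proof.* For $f,f'\in\mathcal L_{\mathbf t}(D)$ put $\langle f,f'\rangle=\operatorname{Tr}(ff'^*w)$. The exponential factors cancel, so this is a rational function of $\lambda$. It has no poles in $\mathbb C^*$, because $ff'^*\Omega$ is holomorphic over $\mathbb C^*$. The function $w$ is finite on $A_1\cup B_1$, has simple zeros on $A_2$, and has simple poles on $B_2$.

If $f\in\mathcal L_{\mathbf t}(D-B)$, then $\langle f,f\rangle$ is finite at $\infty$ and zero at $0$. If $f\in\mathcal L_{\mathbf t}(D-A_1-B_2)$, it is finite at $0$ and zero at $\infty$. In both cases it vanishes identically. For generic $\lambda>0$ it equals $\sum|f|^2w$ with positive weights, so $f=0$. This proves (1.2).

For $j\le m_1<l$, the function $\langle\phi_j,\phi_l\rangle$ vanishes at $\infty$ and is finite at $0$. It is therefore zero. Its value at $0$ is $\overline{r_{lj}}+q_{jl}$. ∎

## 3. Reality conditions for $r=\pm q^\dagger$

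### 3.1 Arbitrary Riemann surfaces

**Theorem 3.1.** *Let the marked curve be indecomposable, and let $D$ be nondegenerate at $\mathbf t=0$. The following are equivalent.*

*(a) $r=-q^\dagger$ for $x=t_1$ near $0$, with the other times equal to zero.*

*(b) Conditions (R1) and (R2) hold.*

*(c) The solution is real-analytic and satisfies $r=-q^\dagger$ for all real $\mathbf t$.*

*Proof.* Theorem 2.2 gives (b)⇒(c), and (c)⇒(a) is trivial.

Assume (a). By Theorem 2.1, $S^\sharp=S$ and therefore $\mathfrak F^\sharp=\mathfrak F$. Since $\mathfrak F$ is commutative, $\sharp$ is an antilinear involutive automorphism of it. It is induced by an antiholomorphic involution $\tau$, with $M_f^\sharp=M_{f^*}$ and $\lambda^*=\lambda$.

The row vector $\chi=(\phi^*)^T\Lambda$ satisfies $\chi M_f=f\chi$. Hence
$$\chi(P)\psi(P')=0\tag{3.1}$$
for distinct points $P,P'$ of a generic fibre. If $z>0$, the point $\tau P$ lies in the same fibre as $P$, and $\chi(P)\psi(\tau P)=|\psi(\tau P)|^2>0$. Thus $\tau P=P$ for generic points over $(0,\infty)$. Continuity gives (R1).

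Define $w$ by
$$\frac1w=\chi\psi=\sum_{j\le m_1}\phi_j\phi_j^*+\lambda\sum_{l>m_1}\phi_l\phi_l^*,$$
and put $\Omega=w\,d\lambda$. The normalization of $\phi$ gives $w=1$ on $B_1$ and $\lambda w=1$ on $B_2$. Since $g_\infty(\infty)$ is invertible, $w$ is finite and nonzero on $A_1$ and has simple zeros on $A_2$. So $\Omega$ has the required behaviour on $A\cup B$.

By (3.1), $\operatorname{Tr}(w\psi\chi)=I$. Equivalently,
$$\operatorname{Tr}(\phi_j\phi_l^*w)=(\Lambda^{-2})_{jl}\qquad(1\le j,l\le d).$$
Over any $\lambda_0\in\mathbb C^*$, the differentials $\phi_l^*\Omega$ are therefore, up to units, the basis dual to $\{\phi_j\}$. By Proposition 1.2 they generate the differentials with divisor $\ge D$. The functions $\phi_l^*$ generate $\mathcal O(\tau D)$. Hence $(\Omega)=D+\tau D$ over $\mathbb C^*$, which proves (R2). ∎

Next we decide when (R2) can be satisfied. Under (R1), each point of $A\cup B$ is also the end of exactly one *negative arc*. This is an arc of the real locus that lies over $\lambda<0$ and has both ends in $A\cup B$. The rest of the real locus consists of ovals lying entirely over $(-\infty,0)$. Let $\ell$ be the number of these ovals.

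**Theorem 3.2.** *Assume (R1). A divisor satisfying (R2) exists if and only if the following holds.*

**(R3)** *Every negative arc has one end in $A_1\cup B_2$ and the other in $A_2\cup B_1$.*

*In that case the classes of such divisors form exactly $2^\ell$ tori of dimension $n+d-1$, on which the real flows are linear. Every corresponding solution is quasi-periodic and bounded together with all its derivatives. For an indecomposable marked curve, distinct classes give distinct solutions.*

*Proof.* Suppose (R2) holds. The real differential $\Omega$ has even order inside each negative arc, so it orients the arc. On the negative side, $w>0$ near $A_1\cup B_1$ and $w<0$ near $A_2\cup B_2$. The oriented arcs therefore leave $A_1$ and $B_2$ and enter $A_2$ and $B_1$. This is (R3).

Conversely, assume (R3). Orient the negative arcs in this way, the positive arcs from $B$ to $A$, and the remaining ovals arbitrarily. The orientation reverses exactly at $A_2\cup B_2$. It is thus induced by a continuous nowhere vanishing real section of $K_{\mathcal K}(2A_1+A_2+B_2)$ over the real locus.

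Approximate this section by a real meromorphic section $\Omega$ without real zeros or poles. Its divisor as a section has the form $D+\tau D$, with $\deg D=n+d-1$. The values of $w$ on $B_1$ and of $\lambda w$ on $B_2$ are positive. Replacing $(\Omega,D)$ by $(hh^*\Omega,D+(h))$, where $h$ has suitable nonzero values on $A\cup B$, makes them equal to 1.

The classes satisfying (R2) form a coset of the closed subgroup
$$\mathcal J_\tau=\{[\Delta]\in\mathcal J:\ \Delta+\tau\Delta=(h),\ h|_B=1\}.$$
Consider the map $\mathcal J_\tau\to\mathcal G$. Its kernel consists of the classes of divisors $(f)$ with $|f(b_1)|=\dots=|f(b_d)|$, so it is $U(1)^d/U(1)$. Its image consists of the classes for which $h$ has the same sign on all ovals that meet $B$, because positive values on $B$ can be normalized as above.

By Proposition 1.1 this image is a union of $2^\ell$ components of $\mathcal G$. So $\mathcal J_\tau$ is a compact abelian group of dimension $n+d-1$ with $2^\ell$ components.

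For real $\mathbf t$, the function $e_{\mathbf t}e_{\mathbf t}^*$ is meromorphic and equals 1 on $B$. Thus $[(e_{\mathbf t})]\in\mathcal J_\tau$. By (1.5) and Theorem 2.2, $Q$ is a real-analytic function on a torus, evaluated along a linear flow. The last assertion is Theorem 2.1(ii). ∎

**Corollary 3.3.** *Let $m_1=m_2=1$, and let $\mathcal K:y^2=R(\lambda)$ be nonsingular, with $b_1=(0,y_0)$. Solutions of $\mathrm{FL}_-$ can exist only if $R$ is real and positive on $[0,\infty)$. Suppose this holds and $R$ has $2k$ real zeros. If $k\ge1$, the solutions form $2^{k-1}$ tori for each of the two values of $y_0$. If $k=0$, they form one torus when $(-1)^Ny_0>0$, and there are none otherwise.*

*Proof.* Condition (R1) is equivalent to the stated condition on $R$, with $\tau(\lambda,y)=(\bar\lambda,\bar y)$. If $k\ge1$, the negative arcs join $A_1$ to $A_2$ and $B_1$ to $B_2$, and $\ell=k-1$. If $k=0$, then $\ell=0$, and $y$ has sign $(-1)^N$ on the negative arc starting at $A_1$. Condition (R3) requires this arc to end at $b_1$. ∎

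**Remark 3.4.** Condition (R2) is a basis-free counterpart of the conditions that [6] imposes on the theta argument and on $|q(0,0)|$. No further smoothness condition is needed. With the convention (1.1), the real branch points for $\mathrm{FL}_+$ are positive, whereas [6] states them as negative. The plane wave $q=ae^{icx}$, $r=\bar q$ confirms our sign, since it has $R=(\lambda+c/2)^2-c^2|a|^2\lambda$.

Every real curve with an oval, dividing or not, occurs in Theorem 3.2 for suitable $m_1,m_2$. Take a real function of large degree whose poles are all real and simple. Its fibres over a short real interval near $\infty$ consist of real points. A real Möbius map of this interval onto $[0,\infty]$ gives (R1). An orientation of the negative arcs then defines a marking that satisfies (R3).

### 3.2 Singular hyperelliptic curves

From now on $m_1=m_2=1$, and $R$ is monic of degree $2N$ with $R(0)\ne0$.

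If $R$ is real and positive on $[0,\infty)$, list its zeros $E_1,\dots,E_{2N}$ with multiplicity. Put the real zeros first, in increasing order, and the others in conjugate pairs $E_{2j}=\bar E_{2j-1}$. The nonempty real intervals $(E_{2j-1},E_{2j})$ are called *gaps*. They are the components of $\{\lambda\in\mathbb R:R(\lambda)<0\}$.

Let $k$ be the number of gaps, and let $\nu$ be the number of distinct zeros with $\operatorname{Im}E\ge0$. Put $u_m=\sqrt{-E_m}$ with $\operatorname{Re}u_m>0$.

Let $\mathcal M(R)$ be the set of reduced matrices (1.6) with $M^\sharp=M$. Its points are pairs $(G,F)$ with $G$ real and
$$G^2+\lambda FF^*=R.\tag{3.2}$$
Reducedness and (3.2) show that $G$ has no zero on
$$Z=\{\lambda\le0:R(\lambda)\ge0\}.$$
Define the *type* $s=(s_1,\dots,s_N)$ by $s_j=\operatorname{sgn}\big(G(E_{2j-1})G(E_{2j})\big)$ if $j$ labels a gap, and $s_j=1$ otherwise. Let $\mathcal M_s$ be the set of points of type $s$.

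**Theorem 3.5.** *A reduced $M$ gives a solution with $r=-\bar q$ on some $x$-interval if and only if $M^\sharp=M$. Such matrices exist if and only if $R$ is real and positive on $[0,\infty)$.*

*In that case $\mathcal M(R)$ has exactly $2^k$ components, namely the sets $\mathcal M_s$. Each is a single orbit of $X_0,\dots,X_n$, and*
$$\mathcal M_s\cong\mathbb T^{\nu-k}\times\mathbb R^{N-\nu+k}.$$
*All these solutions are global, real-analytic and bounded together with all their derivatives.*

*Proof.* **Step 1: reality and global existence.** Suppose $r=-\bar q$. Theorem 2.1(i), applied to $M/\sqrt R$, gives $M^\sharp=c(z)M$ with $c$ rational. The two polynomial matrices vanish nowhere and have the same leading term, so $c=1$.

Then (3.2) shows that $R$ is real and nonnegative on $[0,\infty)$. A positive zero of $R$ would be a common zero of $G,F,F^*$, so $R>0$ there.

Conversely, the real flows preserve both reducedness and the relation $M^\sharp=M$, and (1.8) then gives $r=-\bar q$. Equation (3.2) on the interval $[1,2]$ bounds all coefficients of $G$ and $F$. The vector fields $X_j$ are polynomial, so the solutions are global and all their derivatives are bounded.

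**Step 2: components are orbits.** At a reduced point, the differential
$$(\dot G,\dot F,\dot H)\mapsto2G\dot G+\lambda(F\dot H+H\dot F)$$
maps onto the polynomials of degree less than $2N$. This is because $\lambda F$ and $\lambda H$ generate the unit ideal modulo $G$. Taking real forms, we see that $(G,F)\mapsto R$ is a submersion. So $\mathcal M(R)$ is a manifold of dimension $N$.

Suppose $\sum c_jX_j=0$ at $M$. The traceless matrix $W=\sum c_j(\lambda^{-j}M)_{>0}$ then commutes with $M$, so $W=c(z)M$. Reducedness makes $c$ a polynomial, the degrees make it constant, and $W(0)=0$ makes it zero. The summands of $W$ have different degrees, so all $c_j$ vanish.

The orbits are therefore open. Each component is one orbit, of the form $\mathbb R^N/L$ with $L$ a discrete subgroup.

**Step 3: symmetric points.** Call $(G,F)$ *symmetric* if $F=F^*$. For $\Pi(u)=G(-u^2)+uF(-u^2)$, equation (3.2) then becomes $\Pi(u)\Pi(-u)=R(-u^2)$. Hence
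$$\Pi(u)=(-1)^N\prod_{m=1}^{2N}(u-\epsilon_mu_m),\qquad\epsilon_m=\pm1.\tag{3.3}$$
Reducedness means that equal zeros $E_m$ carry equal signs. Reality then means that conjugate zeros carry equal signs. There are thus $2^\nu$ symmetric points.

For real $E_m$,
$$2G(E_m)=\Pi(-\epsilon_mu_m)=(-1)^N\prod_l(\epsilon_mu_m+\epsilon_lu_l).$$
A conjugate pair contributes a positive factor. A real $E_l$ contributes the sign $\epsilon_{\min(l,m)}$. So $(-1)^NG$ has sign $\epsilon_1\cdots\epsilon_{2j-2}$ at $E_{2j-1}$ and sign $\epsilon_1\cdots\epsilon_{2j}$ at $E_{2j}$. This gives
$$s_j=\epsilon_{2j-1}\epsilon_{2j}.\tag{3.4}$$
The $k$ conditions coming from the gaps are independent. Each of the $2^k$ types therefore contains exactly $2^{\nu-k}$ symmetric points. In particular each type occurs.

**Step 4: reflecting the zeros of $F$.** Call $F$ *outer* if it has no zeros with $\operatorname{Im}\lambda>0$. We show that every component contains a point with outer $F$.

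Suppose $G(E)=R(E)=0$ at some point of $\mathcal M(R)$. Exactly one of $F(E)$, $F^*(E)$ is then zero, so $X(\mu)G(E)\not\equiv0$ by (1.7). Every component thus contains a point at which $G$ and $R$ are coprime. At such a point $F$ and $R$ are coprime too.

Let $\operatorname{Re}\zeta>0$, let $R(\zeta^2)\ne0$, and let $v$ be an eigenvector of $M(\zeta)$. We use the Darboux matrix of the Kaup–Newell problem (cf. [22]):
$$T=\begin{pmatrix}a(\lambda)&zb\\-z\bar b&a^*(\lambda)\end{pmatrix},$$
where
$$\alpha=\bar\zeta|v_1|^2+\zeta|v_2|^2,\qquad a=\alpha\lambda-|\zeta|^2\bar\alpha,\qquad b=(\bar\zeta^2-\zeta^2)v_1\bar v_2.$$
Note that $\alpha\neq0$. Direct calculation gives
$$T(\zeta)v=0,\qquad T^\sharp=\operatorname{adj}T,\qquad \det T=|\alpha|^2(\lambda-\zeta^2)(\lambda-\bar\zeta^2).$$

Put $\widetilde M=TMT^{-1}$. If $\zeta$ is real, $T$ is scalar and $\widetilde M=M$. Otherwise the image of $\operatorname{adj}T(\zeta)$ is $\mathbb Cv$, so $TM\operatorname{adj}T$ vanishes at $\zeta$, and $\widetilde M$ has no pole there. The symmetries $\widetilde M^\sharp=\widetilde M$ and $\widetilde M(-z)=J\widetilde M(z)J$ remove the other three possible poles.

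The leading term of $\widetilde M$ is $\lambda^NJ$, and $\widetilde M^2=R\,I$. It is nonzero at the zeros of $\det T$ because $R\neq0$ there, and elsewhere it is conjugate to $M$. So $\widetilde M\in\mathcal M(R)$. It depends continuously on $(\zeta,v)$, since its values at finitely many large $z$ do.

Now let $F(\zeta^2)=0$ with $\zeta$ in the open first quadrant, and take $v=(0,1)^T$. Then
$$\widetilde G=G,\qquad \widetilde F=\frac\zeta{\bar\zeta}\,\frac{\lambda-\bar\zeta^2}{\lambda-\zeta^2}\,F.$$
Keeping $M$ fixed, move $\zeta$ to the positive axis along a path that avoids the zeros of $R(\zeta^2)$, and continue the eigenvector along it. This joins $(G,\widetilde F)$ to $(G,F)$ inside $\mathcal M(R)$. Repeating the operation makes $F$ outer.

**Step 5: convexity.** Since $G$ is monic, the type $s$ determines its sign $\sigma$ at every point of $Z$. Let $\mathcal C_s$ be the convex set of real monic $G$ of degree $N$ such that
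$$|G|\le\sqrt R\ \text{ on }[0,\infty),\qquad \sigma G\ge\sqrt R\ \text{ on }Z.\tag{3.5}$$
The value $G(0)$ is constant on $\mathcal C_s$, and $(R-G^2)/\lambda$ is a polynomial of degree at most $2n$ that is nonnegative on $\mathbb R$.

Let $\mathcal C_s'$ be the subset on which $G^2\not\equiv R$ and $G$ has no zero in $Z$. If $G_0\in\mathcal C_s$ and $G_1\in\mathcal C_s'$, then
$$G_\theta=(1-\theta)G_0+\theta G_1\in\mathcal C_s'\qquad(0<\theta\le1).\tag{3.6}$$

For $G\in\mathcal C_s'$, equation (3.2) has an outer solution $F$, unique up to a phase. The pair $(G,F)$ is reduced: a real common zero would lie in $Z$, and $F,F^*$ have no common nonreal zero. Hence $\mathcal C'_s$ is exactly the projection of $\mathcal M_s$.

For $G_0,G_1\in\mathcal C'_s$, consider all pairs $(\theta,F)$ with $F$ an outer solution for $G_\theta$. This set is compact, by Hurwitz's theorem. It maps onto $[0,1]$ with circles as fibres, so it is connected. Together with Step 4, this shows that $\mathcal M_s$ is connected. The type is locally constant, so the $\mathcal M_s$ are the components.

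**Step 6: topology.** The involution $(G,F)\mapsto(G,F^*)$ is transposition of $M$, and it reverses every $X_j$. Choose a symmetric point as the origin of $\mathcal M_s=\mathbb R^N/L$. The involution becomes multiplication by $-1$, which has $2^{\operatorname{rank}L}$ fixed points. By Step 3, $\operatorname{rank}L=\nu-k$. ∎

### 3.3 The amplitude on each component

For a type $s$ put
$$\rho_j=\frac12\Big|\frac1{u_{2j-1}}+\frac{s_j}{u_{2j}}\Big|,\qquad \rho_j'=|u_{2j-1}+s_ju_{2j}|,\qquad j=1,\dots,N.$$

**Theorem 3.6.** *The closure of the set of values of $q$ on $\mathcal M_s$ is the annulus*
$$\max\Big\{0,\ 2\max_j\rho_j-\sum_j\rho_j\Big\}\le|q|\le\sum_j\rho_j.\tag{3.7}$$
*The same holds for $q_x$, with $\rho_j'$ in place of $\rho_j$. If $R$ has simple zeros, every point of these annuli is attained.*

*Proof.* The substitution
$$(G,F)\mapsto G(0)^{-1}\big(\lambda^NG(1/\lambda),\ \lambda^nF(1/\lambda)\big)$$
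inverts the zeros $E_m$ and preserves their pairing and the signs $s_j$. By (1.8) it replaces $|q|$ by $|q_x|/2$. So it suffices to treat $q$.

The set $q(\mathcal M_s)$ is connected, and it is invariant under rotations because we may multiply $F$ by a phase. We therefore only need the infimum and supremum of $|q|$. Until Step 4, assume that $R$ has simple zeros, so that $\mathcal M_s\cong\mathbb T^N$.

**Step 1: critical values.** By (1.8), $X(\mu)\operatorname{Re}q=\operatorname{Im}F(\mu)$ for real $\mu$. The critical points of $\operatorname{Re}q$ are thus the symmetric points. By (3.4) they are labelled by arbitrary signs $\eta_j=\epsilon_{2j}$. At such a point,
$$q=-\frac{\Pi'(0)}{2\Pi(0)}=\frac12\sum_m\frac{\epsilon_m}{u_m}=\sum_j\eta_j\rho_j.\tag{3.8}$$
For real pairs we used $u_{2j}<u_{2j-1}$. Hence $\max|q|=\max\operatorname{Re}q=\sum\rho_j$.

**Step 2: Morse indices.** At a symmetric point, (1.7) gives
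$$X(\mu)X(\lambda)\operatorname{Re}q=2\,\frac{\lambda F(\lambda)G(\mu)-\mu F(\mu)G(\lambda)}{\lambda-\mu}.$$
By Proposition 1.3 the Hessian is nondegenerate and has signature $-\operatorname{Ind}_{-\infty}^\infty(\lambda F/G)$.

As $z$ runs from $0$ to $\infty$, (3.3) shows that the argument of $\Pi(iz)=G(z^2)+izF(z^2)$ changes by $-\frac\pi2\sum\epsilon_m$. It starts and ends at multiples of $\pi$. Therefore
$$\operatorname{Ind}_0^\infty(F/G)=\tfrac12\sum_m\epsilon_m.$$

On the negative axis, $G$ can vanish only in the gaps. On the closure of a gap, $G/(\sqrt{-\lambda}\,F)$ is continuous and equals $-\epsilon_m$ at the endpoint $E_m$. Therefore
$$\operatorname{Ind}_{-\infty}^0(F/G)=\tfrac12\sum_j(\epsilon_{2j-1}-\epsilon_{2j}),$$
where conjugate pairs contribute zero. Subtracting gives $\operatorname{Ind}_{-\infty}^\infty(\lambda F/G)=\sum\eta_j$. The Morse index of $\operatorname{Re}q$ is thus the number of $j$ with $\eta_j=1$.

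**Step 3: the minimum.** At a point where $q>0$ we have $d|q|=d\operatorname{Re}q$. If the point is critical, then
$$\operatorname{Hess}\operatorname{Re}q=\operatorname{Hess}|q|-q\,(d\arg q)^2.$$
The rotation direction lies in the kernel of $\operatorname{Hess}|q|$. So on $\ker(d\arg q)$ this Hessian is nondegenerate, and its index is one less than that of $\operatorname{Re}q$.

Consequently, a point with $q>0$ is a local minimum of $|q|$ exactly when it is symmetric and precisely one $\eta_j$ equals 1. By (3.8), such a point exists if and only if $2\max\rho_j-\sum\rho_j>0$, and this number is the value of $q$ there. If the number is not positive, the minimum of $|q|$ must be $0$.

It remains to show that a local minimum $(G_0,F_0)$ is global. By (3.2),
$$|q|^2=\frac{R'(0)-2G(0)G'(0)}{4R(0)},\tag{3.9}$$
which is an affine function on $\mathcal C_s$. Let $(G_1,F_1)\in\mathcal M_s$, and take the segment $G_\theta$ of (3.6).

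The $2n$ zeros of $(R-G_\theta^2)/\lambda$ on the Riemann sphere form $n$ conjugate pairs, and they converge to the zeros of $F_0F_0^*$ as $\theta\to0$. Choosing one zero from each pair and a suitable constant, we obtain solutions $F_\theta$ of (3.2) with $F_\theta\to F_0$. Local minimality shows that (3.9) has nonnegative slope along the segment. Hence $|q(G_1,F_1)|\ge|q(G_0,F_0)|$.

**Step 4: multiple zeros.** Approximate $R$ by polynomials $\widetilde R$ with simple zeros. To do so, shrink each gap slightly and move every other pair of zeros to a nearby nonreal conjugate pair. The types keep their meaning, and the numbers $\rho_j$ converge.

By the submersion property in the proof of Theorem 3.5, each point of $\mathcal M_s(R)$ is a limit of points of $\mathcal M_s(\widetilde R)$. This proves the inequalities (3.7).

Conversely, take points of $\mathcal M_s(\widetilde R)$ at which $|q|$ is maximal, or minimal. They are bounded by (3.2), so a subsequence converges. Since $Z(R)\subset Z(\widetilde R)$ with the same sign function, the limit $G$ satisfies (3.5). By (3.6), $G$ is a limit of points of $\mathcal C_s'$. Formula (3.9) now shows that both bounds are limits of values of $|q|$ on $\mathcal M_s(R)$. ∎

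**Remark 3.7.** The bounds (3.7) hold at all real times for every solution of type $s$, and they cannot be improved within that type. For nonsingular curves, maximizing the upper bound for $q_x$ over all types gives $|q_x|\le\sum_m\operatorname{Re}u_m$, an estimate of the kind proved in [11]. The form of (3.7) agrees with the NLS formulas of [13].

The soliton curves give simple singular examples. For $R=(\lambda-E)^2(\lambda-\bar E)^2$ with $E\notin[0,\infty)$, the real solutions form one cylinder, and $\sup|q|=2\operatorname{Re}(-E)^{-1/2}$. For $N=2$ and $E_1<E_2=E_3<E_4<0$ they form four cylinders, with amplitudes given by (3.7).

## References

1. A. S. Fokas, On a class of physically important integrable equations, *Physica D* 87 (1995), 145–150.
2. J. Lenells and A. S. Fokas, On a novel integrable generalization of the nonlinear Schrödinger equation, *Nonlinearity* 22 (2009), 11–27.
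3. L. Ling, B.-F. Feng and Z. Zhu, General soliton solutions to a coupled Fokas–Lenells equation, *Nonlinear Anal. Real World Appl.* 40 (2018), 185–214.
4. F. Müller-Hoissen and R. Ye, A vectorial Darboux transformation for integrable matrix versions of the Fokas–Lenells equation, arXiv:2508.17534.
5. P. Zhao, E. Fan and Y. Hou, Algebro-geometric solutions and their reductions for the Fokas–Lenells hierarchy, arXiv:1305.0122.
6. P. Zhao and E. Fan, Reality problems for the algebro-geometric solutions of Fokas–Lenell hierarchy, arXiv:1309.2368.
7. A. R. Its and V. B. Matveev, Algebrogeometrical integration of the MNS equation, the finite-gap solutions and their degeneration, *J. Soviet Math.* 23 (1983).
8. R. F. Bikbaev, Finite-gap solutions of the massive Thirring model, *Theoret. Math. Phys.* 63 (1985), 577–584.
9. J. Chen, D. E. Pelinovsky and J. Upsal, Modulational instability of periodic standing waves in the derivative NLS equation, *J. Nonlinear Sci.* 31 (2021), 58.
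10. F.-B. Feng, W. Tang and G.-F. Yu, Asymptotic analysis of N-elliptic localized solutions for the Fokas–Lenells equation, arXiv:2607.06409.
11. O. C. Wright III, Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schrödinger equation, *Stud. Appl. Math.* 144 (2020).
12. O. C. Wright III, Maximal densities of finite-gap solutions of the sine-Gordon equation, arXiv:2607.03555.
13. M. Bertola and A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation, *Comm. Math. Phys.* 354 (2017), 525–547.
14. I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, *Russian Math. Surveys* 32:6 (1977), 185–213.
15. I. V. Cherednik, Reality conditions in "finite-zone integration", *Soviet Phys. Dokl.* 25 (1980), 450–452.
16. B. A. Dubrovin, Matrix finite-zone operators, *J. Soviet Math.* 28 (1985), 20–50.
17. P. G. Grinevich and S. P. Novikov, Topological charge of the real periodic finite-gap sine-Gordon solutions, *Comm. Pure Appl. Math.* 56 (2003), 956–978.
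18. J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
19. V. Vinnikov, Self-adjoint determinantal representations of real plane curves, *Math. Ann.* 296 (1993), 453–479.
20. M. G. Krein and M. A. Naimark, The method of symmetric and Hermitian forms in the theory of the separation of the roots of algebraic equations, *Linear Multilinear Algebra* 10 (1981), 265–308.
21. M. Adler and P. van Moerbeke, Completely integrable systems, Euclidean Lie algebras, and curves, *Adv. Math.* 38 (1980), 267–317.
22. K. Imai, Generalization of the Kaup–Newell inverse scattering formulation and Darboux transformation, *J. Phys. Soc. Japan* 68 (1999), 355–359.
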